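\documentclass[oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\kk}{{\bf k}}
\newcommand{\del}{\partial}
\newcommand{\Der}{\mathrm{Der}}

\begin{document}

\title{A short proof of simplicity for Rudakov modules and gauge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billig, Futorny and Nilsson proved that the Rudakov modules and the gauge modules attached to a simple $\gl_s$-module are simple under the joint action of functions and vector fields on an $s$-dimensional affine variety. We deduce both statements from one application of the Leibniz rule at a point. For gauge modules the argument needs only one chart and no property of the gauge fields.
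\end{abstract}

\maketitle

\let\thefootnote\relax\footnotetext{{\it 2020 Mathematics Subject Classification.}
Primary 17B66; Secondary 17B10, 13N15.}

\section*{Introduction}

The vector fields on a smooth irreducible affine variety of positive dimension form a simple Lie algebra $\V$ \cite{J}, \cite{BF}. Roots and weights are in general unavailable for $\V$, so its representations have mostly been studied together with a compatible action of the algebra of functions $A$. Such representations are called $A\V$-modules. Extending the work of Rudakov \cite{Ru} on the affine space and of Billig and Nilsson \cite{BN} on the sphere, Billig, Futorny and Nilsson \cite{BFN} constructed two families of them, \emph{Rudakov modules} and \emph{gauge modules}, and obtained the following result.

\medskip

\noindent{\bf Main Theorem.}
\emph{Suppose that $X$ is an irreducible affine variety of dimension $s$ over an algebraically closed field $\kk$ of characteristic zero, and that $U$ is a simple $\gl_s(\kk)$-module of finite dimension.
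\begin{itemize}
\item For each non-singular point $p$ of $X$, the Rudakov module $R_p(U)$ is simple as an $A\V$-module.
\item When $X$ is smooth, all gauge modules associated with $U$ are simple as $A\V$-modules.
\end{itemize}
}

\medskip

In \cite{BFN} the two statements have unrelated proofs. The first uses filtrations of $\V$ and of $R_p(U)$, an embedding of $\V$ into formal vector fields, and approximations of the partial derivatives which commute up to a high order. The second shows in every chart that a non-zero submodule is ``dense'', by means of the Jacobson density theorem and repeated differentiation with control of the poles of the gauge fields. Later work describes both families locally as tensor products of a $D$-module with a $\gl_s$-module \cite{BB}, \cite{BiR}. That approach rests on a structure theorem for a completion of $A\#\U(\V)$ \cite{BI}.

The proof below needs none of these tools. We pair products of vector fields with functions by differentiating and then evaluating at a point, and observe that this pairing is triangular (Lemma~\ref{pair}). Read in one direction, the lemma gives a monomial which sends a given vector of $R_p(U)$ exactly to a non-zero vector of $U$. Read in the other direction, it says that $A$ has no proper non-zero $\V$-stable ideals. A non-zero submodule $M'$ of a gauge module $M$ produces such an ideal unless $M'=M$. To see this we evaluate $M'$ at a single point, chosen so that $M'$ does not vanish there, and the gauge fields drop out of the computation. Apart from the Jacobian criterion, we quote only the Poincar\'e--Birkhoff--Witt theorem, Krull's intersection theorem and the weak Nullstellensatz.

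Several ingredients have appeared before. Acting by the monomial dual to a leading term is the final step of \cite[Proposition~12]{BFN}; our point is that it works without the preparation made there. It is also the idea behind Blattner's irreducibility criterion for induced modules \cite{Bl}, which covers Theorem~\ref{rud} when applied to the ideal $A$ of the Lie algebra $A\rtimes\V$. Lemma~\ref{ideal} is well known, see \cite{BF} and \cite[Theorem~4.1]{BIN}, and it was applied to annihilators in \cite[Lemma~4.2]{BIN} and \cite[Lemma~1.1]{BoR}. Bouaziz and Rocha \cite{BoR} go on to prove that $A\V$-modules finitely generated over $A$ are projective, and K\"allstr\"om and Tadesse \cite{KT} use local freeness to compare modules over a Lie algebroid with their fibres. Our free choice of the point makes projectivity unnecessary. None of these results is assumed in what follows.

\section*{Preliminaries}

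\subsection*{$A\V$-modules}
We keep $\kk$, $X\subset\mathbb{A}^n$ and $s$ as in the Main Theorem. Write $A$ for the coordinate ring of $X$, $F$ for its field of fractions, and $\V=\Der_\kk(A)$. An $A\V$-module is a module over the smash product $A\#\U(\V)$. This algebra is generated by $A$ and $\U(\V)$, subject to
\begin{equation}\label{comm}
f\cdot\eta=\eta\cdot f-\eta(f),\qquad f\in A,\ \eta\in\V.
\end{equation}
The product $f\cdot\eta$ should not be confused with the vector field $f\eta$.

\subsection*{Charts}
We recall the coordinates in which the two families are defined. The Jacobian matrix $J$ of a set of generators of the ideal of $X$ has rank $n-s$ over $F$. Each non-zero minor $h$ of this size defines a chart $N(h)=\{p\in X \mid h(p)\neq0\}$, whose ring of functions is the localization $A_{(h)}$. By the Jacobian criterion, the union of the charts is the set of non-singular points.

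Number the coordinates so that $x_1,\ldots,x_s$ correspond to the columns outside $h$. Derivations of $A_{(h)}$ correspond, through their values on $x_1,\ldots,x_n$, to solutions of the linear system with matrix $J$, and the rows of $h$ imply the other rows. Hence, by Cramer's rule, $\Der_\kk(A_{(h)})$ has an $A_{(h)}$-basis $\del_1,\ldots,\del_s$ with $\del_j(x_i)=\delta_{ij}$ for $i,j\leq s$, and $h\del_j\in\V$.

Let $p\in N(h)$ and let $\m\subset A$ be its maximal ideal, so that $\dim\m/\m^2=s$. For $1\leq i,j\leq s$ put
\begin{equation}\label{dual}
t_i=x_i-x_i(p),\qquad \xi_j=\frac{h}{h(p)}\,\del_j\in\V,\qquad\text{so that}\qquad \xi_j(t_i)(p)=\delta_{ij}.
\end{equation}
Every vector field maps $\m^{k+1}$ into $\m^k$. It follows from \eqref{dual} that the $t_i$ form a basis of $\m/\m^2$, and that the $\xi_j$ form a basis of a complement in $\V$ to the subalgebra
\[\V_+=\{\eta\in\V \mid \eta(A)\subset\m\}.\]
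The action of $\V_+$ on $\m/\m^2$ is a homomorphism $\V_+\to\gl_s$, which is onto because $t_i\xi_j\mapsto E_{ij}$. In this way a simple $\gl_s$-module is a simple $\V_+$-module.

\subsection*{Pairing at a point}
For $\alpha\in\mathbb{Z}_{\geq0}^s$ we use the notation $|\alpha|=\sum_i\alpha_i$, $\alpha!=\prod_i\alpha_i!$, $t^\alpha=t_1^{\alpha_1}\cdots t_s^{\alpha_s}\in A$ and $\xi^\alpha=\xi_1^{\alpha_1}\cdots\xi_s^{\alpha_s}\in\U(\V)$.

\begin{lemma}\label{pair}
Let $w\in\U(\V)$ be a product, in any order, of $\gamma_1$ factors $\xi_1$, \ldots, $\gamma_s$ factors $\xi_s$. Then $w(f)(p)=0$ for $f\in\m^{|\gamma|+1}$, and
\[w(t^\alpha)(p)=\alpha!\,\delta_{\alpha\gamma}\qquad\text{whenever } |\alpha|\geq|\gamma|.\]
\end{lemma}

\begin{proof}
Since $w(\m^{|\gamma|+1})\subset\m$, only the case $|\alpha|=|\gamma|$ needs an argument. The Leibniz rule distributes the factors of $w$ among the equally many factors of $t^\alpha$. A term can be non-zero at $p$ only if every factor of $t^\alpha$ is differentiated, hence differentiated exactly once. By \eqref{dual}, $w(t^\alpha)(p)$ is therefore the number of bijections which match each factor $\xi_i$ with a factor $t_i$. This number is $\alpha!\,\delta_{\alpha\gamma}$.
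\end{proof}

\section*{Rudakov modules}

Fix a non-singular point $p$ and a $\V_+$-module $U$. Letting $f\in A$ act as the scalar $f(p)$ makes $U$ a module over $A\#\U(\V_+)$. The {\bf Rudakov module} of $U$ at $p$ is
\[R_p(U)=A\#\U(\V)\otimes_{A\#\U(\V_+)}U=\bigoplus_{\beta}\xi^\beta\otimes U,\]
where the second equality is the Poincar\'e--Birkhoff--Witt theorem.

\begin{thm}\label{rud}
If $U$ is a simple $\V_+$-module, of any dimension, then $R_p(U)$ is a simple $A\V$-module.
\end{thm}

\begin{proof}
Let $v=\sum_\beta\xi^\beta\otimes u_\beta$ be a non-zero vector of a submodule $R'$. Choose $\alpha$ with $u_\alpha\neq0$ and $|\alpha|$ maximal. We claim that
\begin{equation}\label{top}
t^\alpha\cdot v=(-1)^{|\alpha|}\alpha!\,(1\otimes u_\alpha).
\end{equation}
Let $|\beta|\leq|\alpha|$, and use \eqref{comm} to move $t^\alpha$ to the right through $\xi^\beta$. Each factor of $\xi^\beta$ either stays in place or differentiates the function and changes the sign. Thus $t^\alpha\cdot(\xi^\beta\otimes u_\beta)$ is a sum of terms
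\[\pm\, w(t^\alpha)(p)\;w'\otimes u_\beta,\]
where $w'$ is the product of the factors that stayed and $w$ is the product of the others, in reverse order. By Lemma~\ref{pair}, such a term vanishes unless $w$ contains each $\xi_i$ exactly $\alpha_i$ times. As $|\beta|\leq|\alpha|$, this means that $\beta=\alpha$ and no factor stayed. This proves \eqref{top}.

Consequently the $\V_+$-submodule $\{u\in U \mid 1\otimes u\in R'\}$ is non-zero, so it equals $U$. Since $1\otimes U$ generates $R_p(U)$, we get $R'=R_p(U)$.
\end{proof}

\section*{Gauge modules}

Let $U$ be a finite-dimensional $\gl_s$-module and let $N(h)$ be a chart. We regard elements of $A_{(h)}\otimes U$ as $U$-valued functions on $N(h)$. Gauge fields are $A_{(h)}$-linear operators $B_1,\ldots,B_s$ on this space which commute with $\gl_s$ and for which the operators $\del_j+B_j$ commute with one another. In the construction of \cite{BFN}, $A$ acts on $A_{(h)}\otimes U$ by multiplication, and $\V\subset\Der_\kk(A_{(h)})$ acts by
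\begin{equation}\label{act}
(f\del_j)\cdot v=f\,(\del_j+B_j)v+\sum_{l=1}^s\del_l(f)\,E_{lj}v .
\end{equation}

\begin{defi}[\cite{BFN}]
The {\bf local gauge modules} associated with $U$ are the non-zero $A\V$-submodules of $A_{(h)}\otimes U$ having finitely many generators over $A$. A {\bf gauge module} is an $A\V$-module which can be realized as a local gauge module in every chart.
\end{defi}

\subsection*{Simplicity}
We first read Lemma~\ref{pair} in the other direction.

\begin{lemma}\label{ideal}
If $X$ is smooth, then the only non-zero $\V$-stable ideal of $A$ is $A$.
\end{lemma}

\begin{proof}
Let $I$ be such an ideal, let $0\neq f\in I$, and let $p$ be any point of $X$. Since $A$ is a noetherian domain, Krull's theorem gives $\bigcap_k\m^k=0$, so $f\in\m^k\setminus\m^{k+1}$ for some $k\geq0$. Write $f\equiv\sum_{|\alpha|=k}c_\alpha t^\alpha$ modulo $\m^{k+1}$, and pick $\alpha$ with $c_\alpha\neq0$. By Lemma~\ref{pair}, the function $\xi^\alpha(f)\in I$ takes the value $\alpha!\,c_\alpha\neq0$ at $p$. So $I$ has no zeros on $X$, and $I=A$ by the Nullstellensatz.
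\end{proof}

\begin{thm}\label{gauge}
If $X$ is smooth and $U$ is a simple finite-dimensional $\gl_s$-module, then every local gauge module $M\subset A_{(h)}\otimes U$ is a simple $A\V$-module.
\end{thm}

\begin{proof}
Let $M'\subset M$ be a non-zero submodule, and choose $p\in N(h)$ at which some element of $M'$ does not vanish. We have $t_i\xi_j=f\del_j$ with $f=t_ih/h(p)$. Here $f(p)=0$ and $\del_l(f)(p)=\delta_{il}$, so \eqref{act} gives
\[\big((t_i\xi_j)\cdot v\big)(p)=E_{ij}\,v(p).\]
Hence the values at $p$ of the elements of $M'$ form a non-zero $\gl_s$-submodule of $U$, that is, all of $U$.

Take $v_1,\ldots,v_d\in M'$ whose values at $p$ are a basis of $U$. Their determinant is non-zero at $p$, so they are a basis of $F\otimes U$ over $F$. Expanding finitely many generators of $M$ in this basis and clearing denominators, we find that the ideal
\[I=\{g\in A \mid gM\subset M'\}\]
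is non-zero. It is $\V$-stable, because $\eta(g)v=\eta\cdot(gv)-g(\eta\cdot v)\in M'$ for $g\in I$, $\eta\in\V$ and $v\in M$. Lemma~\ref{ideal} gives $1\in I$, so $M'=M$.
\end{proof}

Every gauge module is isomorphic to a local gauge module, so Theorems~\ref{rud} and~\ref{gauge} together establish the Main Theorem.

\end{document}
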